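\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Judicious partitions of uniform hypergraphs: the constant $7/16$,\\
and the order of the error term for triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $r$, the vertices of an $r$-uniform hypergraph with $m$ edges
can be partitioned into $r$ classes that each meet at least $7m/16$ edges.
The best previous constant independent of $r$ was $(11-\sqrt{13})/18\approx0.4108$,
and no constant above $1/2$ is possible.
For $r=3$ and large $m$ we find a partition in which each class meets at least
$\frac{19}{27}m-3m^{2/3}$ edges. This improves the error term $O(m^{6/7})$ of Spink
and Tiba, and the exponent $2/3$ is best possible.
\end{abstract}

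\section{Introduction}

Bollob\'as and Thomason (see \cite{BRT,BS00}) conjectured that every $r$-uniform
hypergraph with $m$ edges has a vertex partition into $r$ classes, each meeting at least
$\frac{r}{2r-1}m$ edges. The complete $r$-uniform hypergraph on $2r-1$ vertices shows that
this would be best possible.

\paragraph{Previous results.}
Haslegrave \cite{H12} proved the conjecture for $r=3$, where the bound is $3m/5$.
His theorem has since been extended in two directions.

For general $r$, Bollob\'as and Scott \cite{BS00} had obtained $0.27m$.
Haslegrave \cite{H14} improved this to $\frac{r}{3r-4}m$ for $r\ge4$.
Lin and Zeng \cite{LZr} recently proved the bound
$\frac{11-\sqrt{13}}{18}m\approx0.4108m$ for all $r$, which is the better of the two for
$r\ge8$. They also proved the conjecture for $r=4$ and large $m$ \cite{LZ4}.

For $r=3$ and large $m$, Ma and Yu \cite{MY} obtained $0.65m-o(m)$.
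Spink and Tiba \cite{ST} then obtained $\frac{19}{27}m-O(m^{6/7})$, where the constant
$19/27$ is optimal.

\paragraph{New results.}
We improve the best known result in each direction.

\begin{theorem}\label{thm:general}
For every $r\ge1$, every $r$-uniform hypergraph with $m$ edges has a vertex partition into
$r$ classes, each meeting at least $\frac7{16}m$ edges. The same holds for hypergraphs
with repeated or positively weighted edges, with $m$ the total weight.
\end{theorem}

Since $7/16=0.4375$, this improves on both \cite{H14} and \cite{LZr} for every $r\ge6$.
It does not prove the Bollob\'as--Thomason conjecture, which remains open.

\begin{theorem}\label{thm:three}
For all sufficiently large $m$, every $3$-uniform hypergraph with $m$ distinct edges has
a vertex partition into three classes, each meeting at least
\[
\tfrac{19}{27}m-3m^{2/3}
\]
edges. For infinitely many $m$ this is false with $3$ replaced by $1/5$.
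\end{theorem}

An error term $O(m^{2/3})$ was obtained in \cite{LZ3} for a different problem, in which
each class must \emph{contain} few edges.

\paragraph{Methods.}
The proof of Theorem~\ref{thm:general} is self-contained. As in \cite{H14}, we remove
vertices of very large degree by induction. As in \cite{LZr}, we start each class with a
vertex of large degree and extend it greedily. The charging argument for the greedy step
is standard in submodular allocation (see \cite{LLN}). There are two new ingredients:
a maximum matching with a carefully chosen set of unmatched classes
(Section~\ref{sec:large}), and a criterion that lets us check each partial class
separately (Lemma~\ref{lem:criterion}).

Theorem~\ref{thm:three} follows \cite{BS97,MY,ST} in splitting the vertices by degree.
It uses the main inequality of \cite{ST}, which is the only result we quote without
proof, and the cycle cancellation of Chekuri, Kulkarni, Mehta and Vondr\'ak \cite{CKMV}.
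The new step is to cancel the first-order rounding error on the vertices of medium degree
by adjusting the probabilities used for the vertices of low degree.

\section{Proof of Theorem~\ref{thm:general}}

\subsection{Preliminaries}

Let $V$ be the vertex set. Scale the edge weights $w(e)>0$ so that their sum is
\[
M=\tfrac{16}{7},\qquad\text{so that}\qquad M-1=\tfrac97 .
\]
For $K\subseteq V$, let $d(K)$ be the total weight of the edges meeting $K$.
Call $K$ \emph{good} if $d(K)\ge1$, and \emph{bad} otherwise.
It suffices to find $r$ disjoint good sets.

The \emph{gain} of a vertex $v$ for $K$ is $g(v\mid K)=d(K\cup\{v\})-d(K)$.
It does not increase when $K$ grows. We omit braces around single vertices.
Since every edge has $r$ vertices,
\begin{equation}\label{eq:total}
\sum_{v\in V}g(v\mid K)=r\,(M-d(K)).
\end{equation}

We use induction on $r$, the case $r=1$ being trivial. If some vertex $v$ has
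$d(v)\ge1$, take $\{v\}$ as one class, replace each edge by an $(r-1)$-subset avoiding $v$,
and apply the induction hypothesis. So assume that $d(v)<1$ for all $v$.
The degrees sum to $rM$, so more than $2r$ vertices have positive degree.

Let $B=\{u_1,\dots,u_r\}$ consist of $r$ vertices of largest degree, and put
\[
a_i=d(u_i),\qquad p=\min_i a_i .
\]
Then $0<p\le a_i<1$ for all $i$, and $d(v)\le p$ for all $v\notin B$.

\paragraph{The greedy procedure.}
The input consists of disjoint bad sets $K_i$ $(i\in I)$, a set $F$ of vertices disjoint
from them, and numbers $\sigma_i>0$. Start with $V_i=K_i$.
Consider the pairs $(i,v)$ such that $V_i$ is bad, $v\in F$ is unused and
$g(v\mid V_i)>0$. While such a pair exists, choose one maximising
$g(v\mid V_i)/\sigma_i$, record $\pi(v)=g(v\mid V_i)$, and add $v$ to $V_i$.
Since gains never increase, the following two properties hold.
\begin{enumerate}
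\item[(G1)] The successive values $\pi(v)$ of the vertices added to $V_j$ are
non-increasing. All but the last of them have sum less than $1-d(K_j)$.
\item[(G2)] Suppose that $V_z$ is still bad at the end. Then $g(v\mid V_z)=0$ for every
unused $v\in F$, and $g(v\mid V_z)/\sigma_z\le\pi(v)/\sigma_j$ for every $v$ added to $V_j$.
\end{enumerate}

\subsection{The case $p\ge5/7$}\label{sec:large}

Put $\delta_i=1-a_i\le2/7$. Form a bipartite graph between $[r]=\{1,\dots,r\}$ and
$V\setminus B$, joining $i$ to $v$ when $\{u_i,v\}$ is good, that is, when
$g(v\mid u_i)\ge\delta_i$.
Let $X\subseteq V\setminus B$ be the set of vertices covered by some maximum matching,
and let $t=r-|X|$. If $t=0$ we are done, so suppose that $t\ge1$. For $i\in[r]$ define
\[
R_i=\sum_{v\in B\cup X}g(v\mid u_i)+(t-1)\delta_i .
\]
Among the maximum matchings that cover $X$, choose one whose set $I$ of unmatched indices
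minimises $\sum_{i\in I}R_i$.

\begin{lemma}\label{lem:unmatched}
For every $z\in I$ we have $R_z+\sum_{j\in I\setminus\{z\}}\delta_j\le\frac97r$.
\end{lemma}

\begin{proof}
Let $J$ be the set of indices reachable from $z$ by alternating paths, including $z$,
and let $Y$ be the neighbourhood of $J$.
There is no augmenting path, so $Y$ is matched onto $J\setminus\{z\}$.
In particular, $Y\subseteq X$, $|Y|=|J|-1$ and $J\cap I=\{z\}$.
Switching along an alternating path from $z$ to $i\in J$ gives a matching that covers $X$
and has unmatched set $(I\setminus\{z\})\cup\{i\}$. Hence
\begin{equation}\label{eq:switch}
R_z\le R_i\qquad(i\in J).
\end{equation}

Let $B_J=\{u_j:j\in J\}$ and $G_i=\sum_{v\in B_J\cup Y}g(v\mid u_i)$.
For an edge $e$ put $x_e=|e\cap B_J|/|J|$ and $y_e=|e\cap Y|/|J|$. Both lie in $[0,1]$, and
\[
\sum_{i\in J}G_i=|J|^2\sum_e w(e)(1-x_e)(x_e+y_e).
\]
For all $x,y\in[0,1]$,
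\[
(1-x)(x+y)+\tfrac12(x-y)\le\tfrac9{16}.
\]
Indeed, the left side is affine in $y$. It equals $\frac9{16}-(x-\frac34)^2$ at $y=0$
and $\frac9{16}-(x-\frac14)^2$ at $y=1$.
We also have $\sum_e w(e)y_e\le p\le\sum_e w(e)x_e$. Therefore
$\sum_{i\in J}G_i\le\frac9{16}M|J|^2=\frac97|J|^2$, and we may fix $i\in J$ with
$G_i\le\frac97|J|$.

Every $v\in X\setminus Y$ has $g(v\mid u_i)<\delta_i$, and
$|X\setminus Y|+(t-1)=r-|J|$. Thus
\[
R_i\le G_i+\sum_{j\notin J}a_j+(r-|J|)\delta_i .
\]
The set $I\setminus\{z\}$ is disjoint from $J$, and $a_j+\delta_j=1$.
So \eqref{eq:switch} gives
\[
R_z+\sum_{j\in I\setminus\{z\}}\delta_j
\le G_i+(r-|J|)(1+\delta_i)\le\tfrac97r. \qedhere
\]
\end{proof}

Each matched index gives a good pair. For the indices $i\in I$, run the greedy procedure
with $K_i=\{u_i\}$, $F=V\setminus(B\cup X)$ and $\sigma_i=1$.
Suppose that some $V_z$ is bad at the end.

Fix $j\in I\setminus\{z\}$. By (G1) and (G2), the vertices added to $V_j$, other than the
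last, have total gain at most $\delta_j$ for $V_z$.
The last has gain less than $\delta_z$, because the matching is maximum and so $z$ has
no neighbour in $F$.
Unused vertices of $F$, and vertices of $V_z$, have gain zero.
By Lemma~\ref{lem:unmatched},
\[
\sum_{v\in V}g(v\mid V_z)
\le\sum_{v\in B\cup X}g(v\mid u_z)+\sum_{j\in I\setminus\{z\}}(\delta_j+\delta_z)
=R_z+\sum_{j\in I\setminus\{z\}}\delta_j\le\tfrac97r .
\]
But $d(V_z)<1$, so \eqref{eq:total} shows that the left side exceeds $\frac97r$.
This contradiction settles the case $p\ge5/7$.

\subsection{A completion criterion}

For $0\le\theta\le\frac12$, $d\ge0$ and $W<\frac97$, define
\[
\psi_\theta(d,W)=\theta d+\sqrt{(1-M\theta^2)\left(\tfrac97-W\right)} .
\]
This function is concave in $(d,W)$, non-decreasing in $d$ and decreasing in $W$.

\begin{lemma}\label{lem:criterion}
Let $K_1,\dots,K_r$ be disjoint sets with $u_i\in K_i$, and let
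$F=V\setminus\bigcup_iK_i$ be non-empty. Put
\[
d_i=d(K_i),\qquad W_i=\sum_{v\in K_i}d(v),\qquad
\delta_i=1-d_i,\qquad \gamma_i=\max_{v\in F}g(v\mid K_i).
\]
Let $N_i=0$ if $K_i$ is good, and otherwise let
\[
N_i=\min\bigl\{\delta_i+\gamma_i,\ \max\{\gamma_i,2\delta_i\}\bigr\}.
\]
Suppose that there is a $\theta\in[0,\frac12]$ such that, for every $i$,
\begin{equation}\label{eq:criterion}
W_i<\tfrac97\qquad\text{and}\qquad \sqrt{N_i}\le\psi_\theta(d_i,W_i).
\end{equation}
Then there are $r$ disjoint good sets.
\end{lemma}

\begin{proof}
Define
\[
b(e)=\frac{|e\setminus F|}{r},\qquad
\omega_i=\sum_{e:\,e\cap K_i\ne\emptyset}w(e)b(e),\qquad
\kappa=\frac1r\sum_{i=1}^r\left(\frac97-W_i\right),\qquad
\sigma_i=r(\omega_i+\kappa).
\]
Both $\omega_i$ and $\kappa$ are positive.
Since $\sum_e w(e)b(e)=\frac1r\sum_iW_i=M-1-\kappa$, we have
\begin{equation}\label{eq:supply}
\sum_{v\in F}g(v\mid K_i)
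=r\sum_{e:\,e\cap K_i=\emptyset}w(e)(1-b(e))
=r\bigl(M-d_i-(M-1-\kappa)+\omega_i\bigr)=\sigma_i+r\delta_i .
\end{equation}

An edge $e$ meets at most $rb(e)$ of the sets $K_i$. By the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^r\frac{d_i^2}{\omega_i}
\le\sum_{i=1}^r\ \sum_{e:\,e\cap K_i\ne\emptyset}\frac{w(e)}{b(e)}\le rM .
\]
Now use \eqref{eq:criterion} and the inequality
$(x+y)^2/(\omega+\kappa)\le x^2/\omega+y^2/\kappa$. They give
\begin{equation}\label{eq:budget}
\sum_{i=1}^r\frac{N_i}{\sigma_i}
\le\frac1r\sum_{i=1}^r
\left(\frac{\theta^2d_i^2}{\omega_i}+\frac{(1-M\theta^2)(\frac97-W_i)}{\kappa}\right)
\le M\theta^2+(1-M\theta^2)=1 .
\end{equation}

Run the greedy procedure on the bad sets $K_i$, with these numbers $\sigma_i$.
We claim that the values $\pi(v)$ of the vertices added to $V_j$ sum to at most $N_j$.
By (G1), the sum is at most $\delta_j+\gamma_j$.
If at most one vertex is added, the sum is at most $\gamma_j$.
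If at least two are added, the last value is at most the first, which is less than
$\delta_j$, so the sum is at most $2\delta_j$. This proves the claim.

Suppose that $V_z$ is bad at the end. By (G2), the claim and \eqref{eq:budget},
\[
\sum_{v\in F}g(v\mid V_z)\le\sigma_z\sum_jN_j/\sigma_j\le\sigma_z .
\]
On the other hand, the edges that meet $V_z$ but not $K_z$ have total weight less than
$\delta_z$, and each has $r$ vertices. So \eqref{eq:supply} gives
\[
\sum_{v\in F}g(v\mid V_z)>\sum_{v\in F}g(v\mid K_z)-r\delta_z=\sigma_z ,
\]
a contradiction.
\end{proof}

\subsection{The case $p<5/7$}

We apply Lemma~\ref{lem:criterion} in three ranges of $p$.
Each $K_i$ will have at most two vertices, so $F\neq\emptyset$. We always have
$\gamma_i\le p$. When considering a single index $i$, we write $a=a_i$.

\paragraph{Range 1: $p\le2/7$.}
Take $K_i=\{u_i\}$ and $\theta=0$. Then
$N_i\le1-a+p\le\frac97-a=\psi_0(a,a)^2$, so \eqref{eq:criterion} holds.

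\paragraph{Range 2: $9/14\le p<5/7$.}
Take $K_i=\{u_i\}$ and $\theta=\frac12$.
Then $N_i\le\max\{p,2(1-a)\}\le\frac57$, so $\sqrt{N_i}<0.846$. Also
\[
\psi_{1/2}\left(\tfrac9{14},\tfrac9{14}\right)=\tfrac9{28}+\sqrt{\tfrac{27}{98}}>0.846,
\qquad
\psi_{1/2}(1,1)=\tfrac12+\tfrac{\sqrt6}{7}>0.849 .
\]
By concavity, $\psi_{1/2}(a,a)>0.846$ for all $a\in[\frac9{14},1]$.
So \eqref{eq:criterion} holds.

\paragraph{Range 3: $2/7<p<9/14$.}
Take $\theta=\frac38$, and write
\[
\psi(d,W)=\psi_{3/8}(d,W)=\tfrac38d+\sqrt{A\left(\tfrac97-W\right)},
\qquad A=\tfrac{19}{28}.
\]
Start with $K_i=\{u_i\}$ for all $i$, and process the indices with $a_i<0.59$ in any order.
At the turn of $i$, let $\mu_i$ be the largest gain for $\{u_i\}$ of a vertex not yet in
any $K_j$. If
\[
\mu_i>0.9a_i-0.12,
\]
add a vertex of gain $\mu_i$ to $K_i$. Otherwise leave $K_i$ unchanged.
In either case $\gamma_i\le\mu_i$ at the end.

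We need the two functions
\[
h_1(a)=\psi(a,a)-\sqrt{0.88-0.1a},\qquad
h_2(a)=\psi(1.9a-0.12,\,2a)-\sqrt{1-a}
\]
to be positive on $[\frac27,0.59]$. Their second derivatives are
\begin{align*}
h_1''(a)&=-\tfrac14\sqrt A\,\left(\tfrac97-a\right)^{-3/2}+\tfrac1{400}(0.88-0.1a)^{-3/2},\\
h_2''(a)&=-\sqrt A\,\left(\tfrac97-2a\right)^{-3/2}+\tfrac14(1-a)^{-3/2}.
\end{align*}
Both are negative on this interval, because $\sqrt A>0.8$, $\frac97-a\le1$,
$0.88-0.1a>0.8$ and $0<\frac97-2a\le1-a$. So it suffices to check the endpoints:
\[
\begin{array}{c|cc|cc}
a&\psi(a,a)&\sqrt{0.88-0.1a}&\psi(1.9a-0.12,\,2a)&\sqrt{1-a}\\ \hline
2/7&>0.930&<0.923&>0.854&<0.846\\
0.59&>0.908&<0.907&>0.643&<0.641
\end{array}
\]
We now verify \eqref{eq:criterion} for each of the three kinds of index.
\begin{itemize}
\item Suppose that $a<0.59$ and no vertex was added. Then $d_i=W_i=a$ and
$N_i\le1-a+\mu_i\le0.88-0.1a$. So \eqref{eq:criterion} follows from $h_1(a)>0$.

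\item Suppose that $a<0.59$ and a vertex was added. Then $d_i=a+\mu_i\ge1.9a-0.12$ and
$W_i\le a+p\le2a<\frac97$. Either $N_i=0$, or $N_i\le(1-a-\mu_i)+\mu_i=1-a$.
So \eqref{eq:criterion} follows from $h_2(a)>0$ and the monotonicity of $\psi$.

\item Suppose that $a\ge0.59$. Then $d_i=W_i=a$ and $N_i\le\max\{\frac9{14},2(1-a)\}$.
Since $\psi(0.59,0.59)>0.908$ and $\psi(1,1)>0.815$, concavity gives
$\psi(a,a)>0.815>\sqrt{9/14}$.
The ratio $\psi(a,a)/\sqrt{1-a}$ increases with $a$, because $a/\sqrt{1-a}$ and
$(\frac97-a)/(1-a)$ do. It exceeds $\sqrt2$ at $a=0.59$, because $0.908>\sqrt{0.82}$.
Hence also $\psi(a,a)>\sqrt{2(1-a)}$.
\end{itemize}
Lemma~\ref{lem:criterion} therefore applies in all three ranges.
This completes the proof of Theorem~\ref{thm:general}. \qed

\section{Proof of Theorem~\ref{thm:three}}

\subsection{Rounding}

The following lemma is the special case we need of the cycle cancellation theorem of
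\cite{CKMV}, which is also used in \cite{LZr}. We include the proof.

Let $S$ be a set of vertices. A \emph{fractional partition} of $S$ is an array
$x=(x_{iv})_{i\in[3],v\in S}$ of non-negative numbers with $\sum_ix_{iv}=1$ for each $v$.
Given non-negative edge weights $w_1,w_2,w_3$, put
\[
\Phi_i(x)=\sum_ew_i(e)\prod_{v\in e\cap S}(1-x_{iv}).
\]

\begin{lemma}\label{lem:round}
Let $x$ be a fractional partition of $S$.
\begin{enumerate}
\item[(a)] There is a fractional partition $x'$ with $\Phi_i(x')\le\Phi_i(x)$ for all $i$,
in which all but at most two vertices are assigned entirely to one class.
\item[(b)] Suppose that $\Delta\ge0$ and $\sum_{e\ni v}w_i(e)\le\Delta$ for all $i$ and all
$v\in S$. Then there is a partition $S=S_1\cup S_2\cup S_3$ with
$\sum_{e:\,e\cap S_i=\emptyset}w_i(e)\le\Phi_i(x)+\Delta$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x'$ with $\Phi_i(x')\le\Phi_i(x)$ for all $i$ and with as few non-zero entries as
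possible. Join $i$ to $v$ when $x'_{iv}>0$. We claim that this bipartite graph is a forest.

Suppose that $i_1v_1i_2v_2\dots i_hv_h$ is a cycle, with subscripts taken modulo $h$.
For each $j$, add $z_j$ to $x'_{i_jv_j}$ and subtract $z_j$ from $x'_{i_{j+1}v_j}$.
Then $\Phi_{i_j}$ changes by
\[
-\alpha_jz_j+\beta_jz_{j-1}-\rho_jz_jz_{j-1},
\]
where $\alpha_j,\beta_j,\rho_j\ge0$ do not depend on $z$.

There is a non-zero $z$, with all entries non-negative or all non-positive, such that
$\alpha_jz_j\ge\beta_jz_{j-1}$ for all $j$.
If some $\alpha_j=0$, take $z_j=-1$ and all other entries zero.
Otherwise take $z_1=1$ and $z_j=\beta_jz_{j-1}/\alpha_j$ for $2\le j\le h$, and replace
$z$ by $-z$ if the inequality for $j=1$ fails.
No positive multiple of this $z$ increases any $\Phi_i$. The largest multiple that keeps
all entries non-negative makes one more entry zero. This contradicts the choice of $x'$.

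If $t$ vertices of $S$ have at least two neighbours in the forest, then together with
$[3]$ they span at least $2t$ and at most $t+2$ edges. So $t\le2$, which proves (a).

For (b), root each tree at an element of $[3]$ and give each $v\in S$ to its parent.
Class $i$ receives all its neighbours except at most one. The edges that avoid all its
neighbours have total $w_i$-weight at most $\Phi_i(x')$, and losing one neighbour adds at
most $\Delta$.
\end{proof}

\subsection{Probabilities bounded away from zero}

In this subsection $\{i,j,k\}=\{1,2,3\}$ and $b_{ij}=b_{ji}$.
We quote the following inequality.

\begin{lemma}[Spink and Tiba {\cite[Lemma 2.1]{ST}}]\label{lem:ST}
Let $x_1,x_2,x_3,a_1,a_2,a_3,b_{12},b_{13},b_{23},c$ be non-negative numbers with sum $1$,
such that $b_{ij}\ge\max\{2x_i,2x_j,x_k/2\}$. Put
\[
P_i(q)=q(b_{jk}+x_j+x_k)+q^2(a_j+a_k)+q^3c .
\]
Then there are $q_1,q_2,q_3\in[0,1]$ with sum $2$ such that $P_i(q_i)\le\frac8{27}$ for
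all $i$.
\end{lemma}

We shall need room to perturb the $q_i$ in both directions.

\begin{lemma}\label{lem:interior}
In Lemma~\ref{lem:ST} one can take $q_1,q_2,q_3\in[\frac2{27},\frac{26}{27}]$.
\end{lemma}

\begin{proof}
Let $s_i$ be the largest $q\in[0,1]$ with $P_i(q)\le\frac8{27}$.
Then $s_1+s_2+s_3\ge2$ by Lemma~\ref{lem:ST}. Also $s_i\ge\frac8{27}$, since $P_i(q)\le q$.

We claim that any two of the $s_i$ have sum at least $\frac{88}{81}$.
Suppose, say, that $s_2+s_3<\frac{88}{81}$. Then $s_2,s_3<1$, and so
$P_2(s_2)=P_3(s_3)=\frac8{27}$.
Put $\beta=x_1+x_2+x_3+b_{12}+b_{13}+b_{23}$.
The hypotheses give $\beta\ge\frac{11}2x_1$ and $x_1-b_{23}\le x_1/2\le\beta/11$.
Since $\frac{88}{81}<\frac{12}{11}$, we obtain
\[
\frac8{27}\cdot\frac4{s_2+s_3}
\le\frac{P_2(s_2)}{s_2}+\frac{P_3(s_3)}{s_3}
\le(\beta+x_1-b_{23})+(s_2+s_3)(1-\beta)\le\frac{12}{11}.
\]
This says that $s_2+s_3\ge\frac{88}{81}$, a contradiction.

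Thus the numbers $1-s_i$ have sum at most $1$, and any two of them have sum at most
$\frac{74}{81}$. As $\frac{74}{81}+\frac2{27}<1$, the numbers $\max\{1-s_i,\frac1{27}\}$
also have sum at most $1$. Increase them to numbers $p_1,p_2,p_3$ with sum $1$, and set
$q_i=1-p_i$. Then $q_i\le s_i$ and $q_i\in[\frac2{27},\frac{26}{27}]$.
Each $P_i$ is non-decreasing, so $P_i(q_i)\le\frac8{27}$.
\end{proof}

\subsection{The partition}

Let $m$ be large, and let $d(v)$ now denote the number of edges containing $v$.
All implied constants are absolute. Split the vertices into
\[
T=\{v:d(v)>m^{4/5}\},\qquad
D=\{v:\tfrac52m^{2/3}<d(v)\le m^{4/5}\},\qquad
L=\{v:d(v)\le\tfrac52m^{2/3}\}.
\]
The degrees sum to $3m$, so $|T|\le3m^{1/5}$ and $|T\cup D|\le\frac65m^{1/3}$.
Since the edges are distinct, $T$ contains $O(m^{3/5})$ edges and $T\cup D$ contains at
most $0.288m$ edges.
Discard the edges contained in $T$, and let $m'=m-O(m^{3/5})$ be the number that remain.
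From now on, ``edge'' means a remaining edge.

\paragraph{Step 1: large degrees.}
This step follows \cite{ST}. The edges with exactly two vertices in $T$ define a
multigraph on $T$. Let $T=T_1\cup T_2\cup T_3$ be a maximum $3$-cut of this multigraph.
Let $m'x_i$ count its edges inside $T_i$, and let $m'b_{ij}$ count its edges between
$T_i$ and $T_j$. Let $m'a_i$ count the hyperedges that have exactly one vertex in $T$,
that vertex lying in $T_i$. Let $m'c$ count the hyperedges disjoint from $T$.

Moving a vertex from $T_i$ to $T_j$ cannot enlarge the cut, and summing over $T_i$ gives
$b_{ij}\ge2x_i$. Merging $T_i$ with $T_j$ and splitting $T_k$ by a maximum cut cannot
enlarge it either, so $b_{ij}\ge x_k/2$.
Lemma~\ref{lem:interior} therefore gives $q_1,q_2,q_3\in[\frac2{27},\frac{26}{27}]$ with
sum $2$ such that
\begin{equation}\label{eq:step1}
\sum_{e:\,e\cap T_i=\emptyset}q_i^{|e\setminus T|}=m'P_i(q_i)\le\tfrac8{27}m'
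\qquad(i=1,2,3).
\end{equation}

\paragraph{Step 2: medium degrees.}
Apply Lemma~\ref{lem:round}(a) with $S=D$ and $x_{iv}=1-q_i$.
Use the weights $w_i(e)=q_i^{|e\cap L|}$ if $e\cap T_i=\emptyset$, and $w_i(e)=0$ otherwise.
Then $\Phi_i(x)$ is the left side of \eqref{eq:step1}.
Let $x'$ be the resulting fractional partition. Form a random partition
$D=D_1\cup D_2\cup D_3$ by putting each $v$ into $D_i$ with probability $x'_{iv}$,
independently. Define the polynomials
\[
Q_i(q)=\sum_{e:\,e\cap(T_i\cup D_i)=\emptyset}q^{|e\cap L|},\qquad
\overline Q_i(q)=\mathbb E\,Q_i(q).
\]
Then $\overline Q_i(q_i)=\Phi_i(x')\le\frac8{27}m'$.

At most two vertices are actually placed at random, and each lies in at most $m^{4/5}$
edges. Hence, in every outcome and for all $q\in[0,1]$,
\begin{equation}\label{eq:close}
|Q_i(q)-\overline Q_i(q)|\le2m^{4/5},\qquad
|Q_i'(q)-\overline Q_i'(q)|\le6m^{4/5}.
\end{equation}
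Also $0\le Q_i'\le3m$ and $0\le Q_i''\le6m$ on $[0,1]$. Put
\[
\varepsilon_i=Q_i(q_i)-\overline Q_i(q_i),\qquad
\lambda_i=\max\{\overline Q_i'(q_i),\,m/200\}.
\]
The $\lambda_i$ are not random, and $\mathbb E\,\varepsilon_i=0$.
So we can fix an outcome with $\sum_i\varepsilon_i/\lambda_i\le0$. Set
\[
\tilde q_i=q_i-\varepsilon_i/\lambda_i .
\]
Then $\sum_i(1-\tilde q_i)\le1$. Since $\varepsilon_i/\lambda_i=O(m^{-1/5})$ and
$q_i\in[\frac2{27},\frac{26}{27}]$, we have $\tilde q_i\in[0,1]$ for large $m$.
We claim that
\begin{equation}\label{eq:step2}
Q_i(\tilde q_i)\le\tfrac8{27}m'+O(m^{3/5})\qquad(i=1,2,3).
\end{equation}

Suppose first that $\lambda_i=\overline Q_i'(q_i)$. By Taylor's theorem and \eqref{eq:close},
\begin{align*}
Q_i(\tilde q_i)
&\le\overline Q_i(q_i)+\varepsilon_i-\frac{\varepsilon_i}{\lambda_i}Q_i'(q_i)
 +3m\Bigl(\frac{\varepsilon_i}{\lambda_i}\Bigr)^2\\
&=\overline Q_i(q_i)+\frac{\varepsilon_i}{\lambda_i}\bigl(\overline Q_i'(q_i)-Q_i'(q_i)\bigr)
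 +3m\Bigl(\frac{\varepsilon_i}{\lambda_i}\Bigr)^2
\le\tfrac8{27}m'+O(m^{3/5}).
\end{align*}
Otherwise $\overline Q_i'(q_i)<m/200$. The constant term of $\overline Q_i$ comes only from
edges inside $T\cup D$, so it is at most $0.288m$. By convexity,
\[
\overline Q_i(q_i)\le\overline Q_i(0)+q_i\overline Q_i'(q_i)\le0.293m .
\]
Thus $Q_i(\tilde q_i)\le0.293m+O(m^{4/5})$. This is less than $\frac8{27}m'$ for large $m$,
since $\frac8{27}>0.296$. So \eqref{eq:step2} holds in both cases.

\paragraph{Step 3: small degrees.}
Choose $p_i\ge1-\tilde q_i$ with $p_1+p_2+p_3=1$.
Apply Lemma~\ref{lem:round}(b) with $S=L$, $x_{iv}=p_i$ and $\Delta=\frac52m^{2/3}$.
Use the weights $w_i(e)=1$ if $e\cap(T_i\cup D_i)=\emptyset$, and $w_i(e)=0$ otherwise.
Here $\Phi_i(x)=Q_i(1-p_i)\le Q_i(\tilde q_i)$.
We obtain a partition $L=L_1\cup L_2\cup L_3$ such that $T_i\cup D_i\cup L_i$ misses at
most $Q_i(\tilde q_i)+\frac52m^{2/3}$ of the $m'$ edges.
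By \eqref{eq:step2}, each of these three classes meets at least
\[
\tfrac{19}{27}m'-\tfrac52m^{2/3}-O(m^{3/5})\ \ge\ \tfrac{19}{27}m-3m^{2/3}
\]
edges when $m$ is large.

\subsection{Sharpness}

Take the complete $3$-uniform hypergraph on $3t+2$ vertices, so that
$m=\binom{3t+2}3=(\frac92+o(1))t^3$.
In any tripartition some class has at most $t$ vertices. This class misses at least
\[
\binom{2t+2}3=\frac8{27}m+\frac23t^2+\frac{10}{27}t
\]
edges. Since $\frac23(\frac29)^{2/3}>0.24$, for large $t$ it meets fewer than
$\frac{19}{27}m-\frac15m^{2/3}$ edges.
This completes the proof of Theorem~\ref{thm:three}. \qed

\end{document}
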